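\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fs}{\mathcal{F}^{*}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\EH}{Erd\H{o}s--Hajnal}

\title{A Short Proof of the Clique-Stable Set Separation\\ in Perfect Graphs with no Balanced Skew-Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yannakakis asked whether polynomially many cuts suffice to separate every clique of a perfect graph from every stable set disjoint from it. Lagoutte and Trunck proved that $O(n^2)$ cuts suffice when the graph has no balanced skew-partition, and that such a graph contains a biclique or a complement biclique with $n/55$ vertices on each side. We give shorter proofs of both theorems, for the same class of trigraphs and from the same decomposition theorem. The five basic classes are reduced to one: every basic trigraph splits into two parts, each inducing a line trigraph or the complement of one. Each part needs linearly many cuts, and the quadratic bound is their product. For the second theorem, a single invariant controls the vertices deleted when 2-joins are contracted. We obtain $128n^2$ cuts and sides of size $n/24$.

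\medskip\noindent
\emph{Keywords:} Clique-Stable Set separation, perfect graph, trigraph, 2-join
\end{abstract}

\section{Introduction}

The Clique-Stable Set separation problem comes from the work of Yannakakis \cite{Yan} on extended formulations of the stable set polytope. A \emph{CS-separator} of a graph is a family of bipartitions of its vertices such that, whenever a clique and a stable set are disjoint, some member has the clique on its first side and the stable set on its second. A small extended formulation yields a small CS-separator. G\"o\"os \cite{Goos} showed that some graphs have no CS-separator of polynomial size, and Pabbaraju \cite{Pab} recently obtained the optimal lower bound $n^{\Omega(\log n)}$. Polynomial bounds hold in several hereditary classes \cite{BLT,CS}. To our knowledge, the case of perfect graphs remains open.

The proof of the Strong Perfect Graph Theorem \cite{SPGT}, as refined by Chudnovsky \cite{Chu}, shows that a perfect graph outside five basic classes has a 2-join, a 2-join in its complement, or a balanced skew-partition. Chudnovsky, Trotignon, Trunck and Vu\v{s}kovi\'c \cite{CTTV} proved that if the last outcome is absent at the start, then it stays absent throughout the decomposition, provided that one works with trigraphs.

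Lagoutte and Trunck \cite{LT} deduced two theorems about these trigraphs. The first, their main result, gives a CS-separator of size $O(n^2)$. The second is the \emph{Strong \EH\ property} of Fox and Pach \cite{FP}: there are two disjoint sets of linear size, here at least $n/55$, with all edges or no edges between them. Fox \cite{Fox} had shown that this fails for perfect graphs in general. Later, Hu and Laurent \cite{HL} bounded the extension complexity of the stable set polytope in terms of the depth of a decomposition, and Choromanski et al.\ \cite{Hooks} proved the Strong \EH\ property for line graphs and for claw-free Berge graphs.

We reprove both theorems of \cite{LT}, with the bounds $128n^2$ (Theorem~\ref{th:cs}) and $n/24$ (Theorem~\ref{th:seh}). Two ideas make the proofs shorter.

The first is that only one basic class needs to be studied. Every basic trigraph splits into two parts, each inducing a line trigraph or the complement of one (Lemma~\ref{lem:two}), and the pairs between the parts can be ignored. In \cite{LT}, the separator requires a reduction to maximal cliques and maximal stable sets, followed by separate arguments for bipartite, line and doubled trigraphs, and these classes are examined again for the second theorem. Here the separator of a basic trigraph is the product of two separators of linear size, and maximal cliques are not needed.

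The second idea concerns the vertices that disappear when a 2-join is contracted. In \cite{LT} they are followed by means of three weights on each vertex, two weights on each switchable pair, and a corresponding partition of the original trigraph, with separate analyses of odd and even 2-joins. We delete these vertices and retain one property of them, which shows that they never carry more than a sixth of the weight.

The remaining ingredients are not new. We keep from \cite{LT} the induction along 2-joins with its lifting of cuts (Lemma~\ref{lem:join}), and the idea of contracting the lighter side of a 2-join. The halving of rows and columns in Lemma~\ref{lem:basicseh} appears in \cite[Section~3]{Hooks}. Hu and Laurent \cite{HL} also treat a double-split graph through its two sides, and give a linear bound for line graphs of bipartite graphs in their setting. All these steps are proved below in the form we need. The only result used without proof is the decomposition of \cite{CTTV}, on which \cite{LT} also rests. We do not revisit the generalized $k$-joins of \cite{LT}.

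Section~\ref{sec:def} contains the definitions and Section~\ref{sec:dec} the decomposition. The separator is built in Section~\ref{sec:cs}, and the Strong \EH\ property is proved in Section~\ref{sec:seh}.

\section{Definitions}\label{sec:def}

\subsection{Trigraphs}

We use the terminology of \cite{CTTV}. A \emph{trigraph} $T$ is a finite set $V(T)$ in which each pair of distinct vertices is declared to be a \emph{strong edge}, a \emph{strong antiedge} or a \emph{switchable pair}. Graphs are the trigraphs without switchable pairs. The \emph{complement} $\comp T$ exchanges strong edges and strong antiedges, and $T[X]$ is the restriction of $T$ to $X$.

Two vertices are \emph{adjacent} unless they form a strong antiedge, and \emph{antiadjacent} unless they form a strong edge. The vertices of a \emph{clique} are pairwise adjacent and those of a \emph{stable set} are pairwise antiadjacent. Such a set is \emph{strong} if it contains no switchable pair. A \emph{path} is a sequence of distinct vertices in which consecutive vertices are adjacent and all other pairs are antiadjacent. Disjoint sets $P,Q$ are \emph{strongly complete} (\emph{strongly anticomplete}) if all pairs between them are strong edges (strong antiedges). In either case $(P,Q)$ is a \emph{pure pair}; these are the bicliques and complement bicliques of \cite{LT}.

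A \emph{realization} of $T$ is a graph obtained by deciding, for each switchable pair, whether it is an edge. The \emph{full realization} makes all of them edges, and its components are the \emph{components} of $T$. The trigraph is \emph{Berge} if no realization, and no complement of one, has an induced odd cycle of length at least five. The \emph{switchable components} are the components of the graph on $V(T)$ whose edges are the switchable pairs.

The class $\F$ consists of the Berge trigraphs with the following two properties. Each switchable component has at most two edges, and hence at most three vertices. If $vx$ and $vy$ are distinct switchable pairs, then $xy$ and all the pairs $vz$ with $z\notin\{v,x,y\}$ are strong edges, or all of them are strong antiedges.

A partition $(A,B)$ of $V(T)$ is a \emph{balanced skew-partition} if $T[A]$ and $\comp T[B]$ are disconnected, $T$ has no path of odd length at least three with ends in $B$ and interior in $A$, and $\comp T$ has no such path with ends in $A$ and interior in $B$. We write $\Fs$ for the class of trigraphs of $\F$ with no balanced skew-partition. It is closed under complementation and contains every perfect graph with no balanced skew-partition.

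\subsection{Clique-Stable Set separation}

We identify a cut $(U,V(T)\setminus U)$ with the set $U$. It \emph{separates} a clique $K$ from a stable set $S$ if $K\subseteq U$ and $S\cap U=\emptyset$. A \emph{CS-separator} is a family of cuts that separates every clique from every stable set disjoint from it, whether or not these sets are strong. Let $\cs(T)$ be the minimum size of a CS-separator.

\begin{obs}\label{obs}
We have $\cs(\comp T)=\cs(T)$, and $\cs(T)\le \cs(T[X])\cdot\cs(T[Y])$ for every partition $(X,Y)$ of $V(T)$.
\end{obs}

\begin{proof}
For the equality, replace each cut by its complement. For the inequality, if $U\subseteq X$ separates $K\cap X$ from $S\cap X$ and $U'\subseteq Y$ separates $K\cap Y$ from $S\cap Y$, then $U\cup U'$ separates $K$ from $S$.
\end{proof}

\section{Decomposing trigraphs of $\F$}\label{sec:dec}

\subsection{Basic trigraphs}

In a \emph{line trigraph}, the full realization is the line graph of a bipartite graph $H$, and all cliques with at least three vertices are strong. The edges of $H$ at a non-isolated vertex form a \emph{star}, which we call a \emph{row} or a \emph{column} according to the side of $H$ containing that vertex. The rows partition $V(T)$, and so do the columns. Two vertices of $T$ are adjacent exactly when they share a star, and every clique lies in a star because $H$ has no triangle. A star is a strong clique unless it has exactly two vertices.

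A trigraph is \emph{bipartite} if it is the union of two strong stable sets. It is \emph{doubled} if its vertices have a partition $(X,Y)$ such that the components of $T[X]$ and of $\comp T[Y]$ have at most two vertices, and the pairs between $X$ and $Y$ obey a further condition that we shall not use.\footnote{None of them is switchable, and for all components $P$ of $T[X]$ and $Q$ of $\comp T[Y]$, each vertex lies in at most one strong edge and at most one strong antiedge between $P$ and $Q$.} Finally, $T$ is \emph{basic} if it is doubled, or if $T$ or $\comp T$ is bipartite or a line trigraph. The next lemma is all that we need from these five classes.

\begin{lemma}\label{lem:two}
The vertices of a basic trigraph can be partitioned into two possibly empty sets, each inducing a line trigraph or the complement of one.
\end{lemma}

\begin{proof}
A trigraph whose components have at most two vertices is a line trigraph: take for $H$ a disjoint union of paths with one or two edges. So the partitions defining bipartite and doubled trigraphs have the required property. For a line trigraph, take one part empty. The property is invariant under complementation.
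\end{proof}

\subsection{Decompositions}

A \emph{2-join} of $T$ is a partition $(X_1,X_2)$ of $V(T)$, together with a partition $(A_i,B_i,C_i)$ of each $X_i$, such that $A_1$ is strongly complete to $A_2$, $B_1$ is strongly complete to $B_2$, and all other pairs between $X_1$ and $X_2$ are strong antiedges. One also requires that $|X_i|\ge3$, that each component of $T[X_i]$ meets both $A_i$ and $B_i$, and that, if $|A_i|=|B_i|=1$, the full realization of $T[X_i]$ is not a two-edge path from $A_i$ to $B_i$.

In a Berge trigraph, the paths from $A_i$ to $B_i$ with interior in $C_i$, for $i=1,2$, all have lengths of the same parity \cite[2.4]{CTTV}, and the 2-join is called \emph{odd} or \emph{even} accordingly. The \emph{block} $T_1$ consists of $T[X_1]$ and two or three \emph{markers}. In the odd case, these are the ends of a switchable pair $a_2b_2$. In the even case, they are $a_2,c_2,b_2$, where $a_2c_2$ and $c_2b_2$ are switchable pairs and $a_2b_2$ is a strong antiedge. In both cases $a_2$ is strongly complete to $A_1$, $b_2$ is strongly complete to $B_1$, and the other pairs between the markers and $X_1$ are strong antiedges. The block $T_2$ is defined symmetrically.

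\begin{theorem}[{\cite[3.1, 3.2 and Section 4]{CTTV}}]\label{th:dec}
If $T\in\Fs$ is not basic, then $T$ or $\comp T$ has a 2-join $(X_1,X_2)$ such that $|X_1|,|X_2|\ge4$ and both blocks belong to $\Fs$.
\end{theorem}

A \emph{projection} from $T$ to $T'$ is a map $\pi$ from a subset of $V(T)$ to $V(T')$ such that $uv$ is a strong edge (strong antiedge) whenever $\pi(u)\pi(v)$ is one. Vertices outside the domain are \emph{lost}, and are ignored when taking images. By definition, the image of a clique is a clique, the image of a stable set is a stable set, and the preimage of a pure pair is a pure pair. A composition of projections is a projection.

Given a 2-join, let $\pi_1$ fix $X_1$, send $A_2$ to $a_2$ and $B_2$ to $b_2$, and lose $C_2$. This is a projection from $T$ to $T_1$. Indeed, pairs meeting $X_1$ keep their type, and $a_2b_2$ is switchable unless the 2-join is even. In that case $a_2b_2$ is a strong antiedge, and $A_2$ is strongly anticomplete to $B_2$, since an adjacent pair between them would be a path of length one. Define $\pi_2$ symmetrically. Parity plays no further role.

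\section{Proving the Clique-Stable Set separation}\label{sec:cs}

We bound $\cs$ for basic trigraphs, then across a 2-join, and then add up the bounds.

\begin{lemma}\label{lem:basic}
A basic trigraph $T$ on $n\ge1$ vertices satisfies $\cs(T)\le4n^2$.
\end{lemma}

\begin{proof}
Suppose first that $T$ is a line trigraph. A clique $K$ lies in a star $Z$, so the cut $Z\setminus S$ separates it from any stable set $S$ disjoint from it. As $S$ varies, $Z\setminus S$ takes at most $2|Z|$ values: $|Z|+1$ if $Z$ is a strong clique, and four otherwise, in which case $|Z|=2$. Each vertex lies in two stars, so $\cs(T)\le4n$.

In general, take the partition $(X,Y)$ of Lemma~\ref{lem:two}. By Observation~\ref{obs}, $\cs(T)\le4n$ if one part is empty, and $\cs(T)\le 4|X|\cdot4|Y|\le4n^2$ otherwise.
\end{proof}

\begin{lemma}\label{lem:join}
If a Berge trigraph $T$ has a 2-join with blocks $T_1,T_2$, then $\cs(T)\le\cs(T_1)+\cs(T_2)$.
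\end{lemma}

\begin{proof}
Take the cuts $\pi_i^{-1}(U)$, where $i\in\{1,2\}$ and $U$ ranges over a minimum CS-separator of $T_i$. Let $K$ be a clique and $S$ a stable set disjoint from it. It suffices to find $i$ such that $\pi_i$ loses no vertex of $K$ and $\pi_i(K)\cap\pi_i(S)=\emptyset$. Then some $U$ separates $\pi_i(K)$ from $\pi_i(S)$, and its preimage separates $K$ from $S$.

If $K\subseteq X_i$, this $i$ works. Otherwise $K$ lies in $A_1\cup A_2$ or in $B_1\cup B_2$, say the former. Since $A_1$ is strongly complete to $A_2$, the set $S$ misses one of them, say $A_2$, and then $i=1$ works.
\end{proof}

\begin{theorem}\label{th:cs}
Every trigraph of $\F$ with $n\ge1$ vertices and no balanced skew-partition has a CS-separator of size at most $128n^2$.
\end{theorem}

\begin{proof}
We show by induction on $m\ge1$ that $\cs(T)\le128m^2$ whenever $T\in\Fs$ has at most $m+6$ vertices. If $T$ has at most seven vertices, take all cuts. So assume that it has more, whence $m\ge2$. If $T$ is basic, Lemma~\ref{lem:basic} gives $\cs(T)\le4(m+6)^2\le64m^2$. Otherwise, complementing if necessary, take the 2-join of Theorem~\ref{th:dec} and put $m_i=|X_i|-3$. Then $m_i\ge1$, $m_1+m_2\le m$, and $T_i\in\Fs$ has at most $m_i+6$ vertices. By Lemma~\ref{lem:join} and induction,
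\[
\cs(T)\le128(m_1^2+m_2^2)\le128m^2.\qedhere
\]
\end{proof}

\section{Strong \EH\ property}\label{sec:seh}

Vertices now carry non-negative weights, and $w(X)$ denotes the total weight of a set or trigraph $X$. For a fixed $t>0$, a pure pair is \emph{heavy} if both of its sides weigh at least $t$. The following statement implies both the weighted and the unweighted theorem of \cite{LT}.

\begin{theorem}\label{th:seh}
Let $T_0$ be a trigraph of $\F$ with no balanced skew-partition. If $w(T_0)=24t>0$ and every vertex weighs at most $t$, then $T_0$ has a heavy pure pair. Moreover, if $T_0$ has $n\ge3$ vertices, then it has a pure pair with at least $n/24$ vertices on each side.
\end{theorem}

We shall show that a counterexample can be contracted indefinitely while keeping weight at least $20t$, which is too much for a basic trigraph. To \emph{halve} a family of objects, place them one at a time on the lighter of two piles. If each object weighs at most $s$, the weights of the two piles differ by at most $s$.

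\begin{lemma}\label{lem:basicseh}
If a basic trigraph $T$ has no heavy pure pair and every vertex weighs at most $t$, then $w(T)<20t$.
\end{lemma}

\begin{proof}
The weight hypotheses are preserved by restriction and complementation, so by Lemma~\ref{lem:two} it suffices to prove $w(T)<10t$ for a line trigraph. Every star weighs less than $3t$, since a star of weight at least $3t$ would be a strong clique, and halving it would give a heavy pure pair. Halve the family of rows to get a partition $(P_1,P_2)$ of $V(T)$, and halve the family of columns to get a partition $(Q_1,Q_2)$. With $w_{ij}=w(P_i\cap Q_j)$, we have
\[
|w_{11}+w_{12}-w_{21}-w_{22}|\le3t
\qquad\text{and}\qquad
|w_{11}-w_{12}+w_{21}-w_{22}|\le3t.
\]
Hence $|w_{11}-w_{22}|\le3t$. As $P_1\cap Q_1$ is strongly anticomplete to $P_2\cap Q_2$, one of $w_{11},w_{22}$ is less than $t$, and so $w_{11}+w_{22}<5t$. Likewise $w_{12}+w_{21}<5t$.
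\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seh}]
Suppose that $T_0$ has no heavy pure pair. Given a projection $\pi$ from $T_0$ to a trigraph $T$, give each vertex of $T$ the weight of its preimage. Then $T$ has no heavy pure pair either. Call a partition $(L,R)$ of $V(T)$ \emph{clean} if no switchable pair meets both parts. Choose $T\in\Fs$ and $\pi$, with $|V(T)|$ minimum, such that:
\begin{enumerate}
\item[(a)] every vertex of $T$ weighs at most $t$;
\item[(b)] for every clean partition $(L,R)$, each lost vertex is strongly complete or strongly anticomplete to at least one of $\pi^{-1}(L)$ and $\pi^{-1}(R)$;
\item[(c)] $w(T)\ge20t$.
\end{enumerate}
Such a choice exists, because the identity of $T_0$ qualifies. By Lemma~\ref{lem:basicseh}, $T$ is not basic. Complementing both $T_0$ and $T$ if necessary, take the 2-join of $T$ given by Theorem~\ref{th:dec}, with $w(X_1)\ge w(X_2)$. The block $T_1$ lies in $\Fs$ and has fewer vertices than $T$. We reach a contradiction by checking (a), (b) and (c) for the projection $\rho=\pi_1\circ\pi$ from $T_0$ to $T_1$.

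\smallskip
(a) Since $w(X_1)\ge10t$, one of $A_1,B_1,C_1$ weighs at least $t$. It forms a pure pair with each of $A_2,B_2,C_2$, so these three sets weigh less than $t$ each. Thus the markers weigh less than $t$, which proves (a). We also get $w(T_1)=w(T)-w(C_2)>19t$.

\smallskip
(b) Let $(L,R)$ be a clean partition of $T_1$. The markers all lie in the same part, say $R$, so $L\subseteq X_1$. Then $(L,V(T)\setminus L)$ is a clean partition of $T$, and
\[
\rho^{-1}(L)=\pi^{-1}(L),\qquad \rho^{-1}(R)\subseteq\pi^{-1}(V(T)\setminus L).
\]
So the condition holds for the vertices already lost by $\pi$. The other lost vertices form the set $\pi^{-1}(C_2)$, which is strongly anticomplete to $\pi^{-1}(L)$.

\smallskip
(c) Each switchable component of $T_1$ weighs at most $3t$, and $w(T_1)>19t$. Halving the family of switchable components therefore gives a clean partition $(L,R)$ whose parts both weigh more than $t$. By (b), the vertices lost by $\rho$ are covered by four sets, each forming a pure pair with $\rho^{-1}(L)$ or with $\rho^{-1}(R)$. Each of the four weighs less than $t$, so $w(T_1)>24t-4t=20t$.

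\smallskip
This proves the first assertion. For the second, use unit weights if $n\ge24$. If $3\le n<24$, some two vertices form a strong edge or a strong antiedge, since a switchable component has at most two edges, and these two vertices give the required pure pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLT} N.~Bousquet, A.~Lagoutte and S.~Thomass\'e. Clique versus independent set. \emph{European J. Combin.} 40 (2014), 73--92.

\bibitem{Hooks} K.~Choromanski, D.~Falik, A.~Liebenau, V.~Patel and M.~Pilipczuk. Excluding hooks and their complements. arXiv:1508.00634.

\bibitem{Chu} M.~Chudnovsky. Berge trigraphs. \emph{J. Graph Theory} 53 (2006), 1--55.

\bibitem{SPGT} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas. The strong perfect graph theorem. \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{CS} M.~Chudnovsky and P.~Seymour. Subdivided claws and the clique-stable set separation property. arXiv:1912.08349.

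\bibitem{CTTV} M.~Chudnovsky, N.~Trotignon, T.~Trunck and K.~Vu\v{s}kovi\'c. Coloring perfect graphs with no balanced skew-partitions. \emph{J. Combin. Theory Ser. B} 115 (2015), 26--65. Statement numbers refer to arXiv:1308.6444.

\bibitem{Fox} J.~Fox. A bipartite analogue of Dilworth's theorem. \emph{Order} 23 (2006), 197--209.

\bibitem{FP} J.~Fox and J.~Pach. Erd\H{o}s--Hajnal-type results on intersection patterns of geometric objects. In \emph{Horizons of Combinatorics}, Springer, 2008, 79--103.

\bibitem{Goos} M.~G\"o\"os. Lower bounds for clique vs.\ independent set. In \emph{Proceedings of FOCS 2015}, 1066--1076.

\bibitem{HL} H.~Hu and M.~Laurent. On the linear extension complexity of stable set polytopes for perfect graphs. arXiv:1706.05496.

\bibitem{LT} A.~Lagoutte and T.~Trunck. Clique-Stable Set separation in perfect graphs with no balanced skew-partitions. \emph{Discrete Math.} 339 (2016), 1809--1825. arXiv:1312.2730.

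\bibitem{Pab} C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533.

\bibitem{Yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
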